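# Cycles Through Every $k$ Vertices: One Exponential Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cyclability problem asks whether every $k$ vertices of a graph lie on a common cycle. Golovach, Kamiński, Maniatis, and Thilikos solved it on planar graphs in time $2^{2^{O(k^2\log k)}}\cdot n^2$. They asked whether the double-exponential dependence on $k$ can be avoided, and expected that it cannot. We show that it can: on every class of graphs excluding a fixed minor, there is a deterministic $2^{\mathrm{poly}(k)}\cdot n^{O(1)}$ time algorithm. The key step adapts an idea that Focke et al. developed for matchings. The behavior of a partial solution is determined by a small matrix over a finite field, so few behaviors occur. The algorithm never computes this matrix.

We also settle two other questions of Golovach et al. by proving that Cyclability is $\Pi_2^{\mathsf P}$-complete and, parameterized by $k$, co-W[1]-complete. For the parameter treewidth alone, we give matching double-exponential upper and conditional lower bounds.

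## 1 Introduction

A classical theorem of Dirac [11] states that in a $k$-connected graph with $k\ge2$, every $k$ vertices lie on a cycle. The largest $k$ for which a graph has the latter property is its *cyclability*, a notion due to Chvátal [5]. It interpolates between connectivity and Hamiltonicity: the case $k=2$ is 2-connectivity, and the case $k=n$ asks for a Hamiltonian cycle. We call a vertex set *cyclable* if some cycle contains it.

> **Cyclability**
>
> **Input:** A simple $n$-vertex graph $G$ and a positive integer $k\le n$.
>
> **Question:** Is every set of $k$ vertices of $G$ cyclable?

Testing one given set of $k$ vertices is well understood. Björklund, Husfeldt, and Taslaman [2] do this in randomized time $2^k\cdot n^{O(1)}$, and Wahlström [24] compresses the question to $\mathrm{poly}(k)$ bits. See [1, 23] for recent work on large given sets.

The universal quantifier makes Cyclability harder. Golovach, Kamiński, Maniatis, and Thilikos [15] proved that it is co-W[1]-hard parameterized by $k$. They solved it in time $2^{2^{O(\mathrm{tw}\log \mathrm{tw})}}\cdot n^{O(1)}$ on graphs of treewidth $\mathrm{tw}$, and in time $2^{2^{O(k^2\log k)}}\cdot n^2$ on planar graphs. Later work gave polynomial algorithms for some dense classes [6]. Fixed-parameter tractability on minor-free graphs follows from a logical meta-theorem [16], which gives no single-exponential bound. To our knowledge, the following question from [15] has remained open.

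> Is double-exponential dependence on $k$ necessary for Cyclability on planar graphs?

The authors of [15] expected a positive answer. They related it to their conjecture that the problem is $\Pi_2^{\mathsf P}$-complete, and they also asked for its place in the W-hierarchy. We resolve all three questions.

**Single-Exponential Algorithms.** Our main result is that the answer is negative, even well beyond planar graphs.

**Theorem 1.1.** *For every fixed graph $H$, Cyclability on $H$-minor-free graphs can be solved deterministically in time $2^{\mathrm{poly}(k)}\cdot n^{O(1)}$.*

The second exponential in [15] comes from dynamic programming over a tree decomposition, and we remove it there first.

**Theorem 1.2.** *Cyclability can be solved deterministically in time $2^{O((k+\mathrm{tw})^2\,\mathrm{tw}\log\mathrm{tw})}\cdot n^{O(1)}$. The same algorithm also runs in time $2^{2^{O(\mathrm{tw})}}\cdot n^{O(1)}$.*

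The idea comes from Focke, Frei, Li, Marx, Schepper, Sharma, and Węgrzycki [12], who studied deleting vertices so that no large matching remains. Their dynamic program has set systems as states. Building on an argument of Wahlström, they show that each set system that occurs is encoded by a small matrix. This bounds the running time, although the encoding is never constructed.

We apply their argument to the determinant formula behind Wahlström's compression [24]. The matrix does not record which path systems exist in a graph. It does record which ones can be closed into a cycle, and this turns out to be enough.

**Completeness.** The conjecture of [15] is true, although it does not lead to the expected lower bound.

**Theorem 1.3.** *Cyclability is $\Pi_2^{\mathsf P}$-complete.*

**Theorem 1.4.** *Cyclability parameterized by $k$ is co-W[1]-complete.*

**Treewidth Alone.** When $k$ is unrestricted, the second bound in Theorem 1.2 has the right form.

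**Theorem 1.5.** *Cyclability is coNP-hard on graphs of pathwidth $\mathrm{pw}=O(\log n)$. Hence it has no $2^{2^{o(\mathrm{pw})}}\cdot n^{O(1)}$ time algorithm, unless every problem in NP can be solved in time $2^{n^{o(1)}}$.*

| Setting | Previously | This paper |
|---|---|---|
| Planar graphs | $2^{2^{O(k^2\log k)}}$ [15] | $2^{\mathrm{poly}(k)}$ |
| $H$-minor-free graphs | FPT [16] | $2^{\mathrm{poly}(k)}$ |
| Parameter $k+\mathrm{tw}$ | $2^{2^{O(\mathrm{tw}\log\mathrm{tw})}}$ [15] | $2^{\mathrm{poly}(k+\mathrm{tw})}$ |
| Parameter $\mathrm{tw}$ | $2^{2^{O(\mathrm{tw}\log\mathrm{tw})}}$ [15] | $2^{2^{O(\mathrm{tw})}}$, conditionally tight |
| General graphs | NP-hard, co-W[1]-hard [15] | $\Pi_2^{\mathsf P}$-complete, co-W[1]-complete |

*Table 1: Summary of results. Running times are shown without factors polynomial in $n$.*

**Discussion and Open Problems.** We have not optimized the polynomials, and several questions remain.

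- Our proof of Theorem 1.1 gives the exponent $O(k^{18}\log k)$. Is $O(k\log k)$ possible on planar graphs?
- Does Theorem 1.1 extend to graphs excluding a topological minor?
- Is Cyclability $\Pi_2^{\mathsf P}$-complete on planar graphs?

## 2 Technical Overview

This section proves the central counting lemma and outlines the remaining arguments. Auxiliary graphs may have parallel edges, and two parallel edges form a cycle. A *separation* of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$.

### 2.1 Algorithmic Results

**$2^{\mathrm{poly}(k+\mathrm{tw})}\cdot n^{O(1)}$ Time Algorithm.** We search for a non-cyclable set. A partial solution chooses some of its vertices on one side of a separator. What matters is how a cycle through these vertices can be completed on the other side.

**Definition 2.1.** A *piece* $(F,X,S)$ consists of a graph $F$, a *boundary* $X\subseteq V(F)$, and *terminals* $S\subseteq V(F)\setminus X$.

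A *test* is a pair $(J,Q)$, where $Q\subseteq X$ and $J$ is a graph on $X$ whose components are paths, possibly trivial. Let $F+J$ arise from $F$ by adding, for each edge $xy$ of $J$, a new vertex adjacent to $x$ and $y$. The piece *passes* the test if $F+J$ has a cycle through $S$, $Q$, and all new vertices.

The *behavior* of the piece consists of $|S|$ and the set of tests it passes.

If $|X|\le b$, there are at most $(2b+2)^b$ tests, since $J$ is specified by giving each vertex at most one successor. Let $\beta(b,k)$ be the maximum number of behaviors of pieces with a fixed boundary of size at most $b$ and at most $k$ terminals. The obvious bound on $\beta$ is double-exponential in $b\log b$.

**Lemma 2.2.** *For $b\ge2$, we have $\beta(b,k)\le 2^{O((k+b)^2\,b\log b)}$ and $\beta(b,k)\le (k+1)\cdot2^{2^{O(b)}}$.*

The determinant sum below follows [24], and its parity count is that of Cut & Count [8]. The choice of a field whose size is independent of the graph is from [12].

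*Proof.* Fix a piece $(F,X,S)$. Subdividing every edge preserves the behavior, so assume that $F$ is simple and $X\cup S$ is independent. Let $I=V(F)\setminus(X\cup S)$.

Let $U$ be a set of isolated vertices of $J$. Call $(J,U)$ *realizable* if $F+J$ has a cycle that contains $S$, all new vertices, and exactly those isolated vertices of $J$ that lie in $U$. The realizable pairs determine which tests are passed. Call $(J,U)$ *degenerate* if $J$ has no edges and $|U\cup S|\le1$. There are at most $b+1$ degenerate pairs, and we spend one bit on each.

Replace every $v\in X\cup S$ by two *ports* $v',v''$, each with the neighborhood of $v$. A nondegenerate pair $(J,U)$ defines a nonempty matching $M$ on the ports. It contains $v'v''$ for each $v\in U\cup S$, and $x'y'$ for each nontrivial component of $J$ with ends $x$ and $y$. An *$M$-linkage* is a set of disjoint nontrivial paths whose ends are exactly $V(M)$ and whose inner vertices lie in $I$. By splitting a cycle at the vertices of $X\cup S$, and conversely by identifying ports, we see that
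$$(J,U)\text{ is realizable}\iff L\cup M\text{ is a single cycle for some $M$-linkage }L. \tag{2.1}$$

We work in characteristic two. Let $D$ be the symmetric matrix indexed by $I$ and the ports in which $D_{uv}=D_{vu}$ is a variable $x_{uv}$ for each edge $uv$, we have $D_{vv}=1$ for $v\in I$, and all other entries are zero. Fix a port $z\in V(M)$ and set
$$P_M=\sum_Y\det D[I\cup Y,\ I\cup\overline Y].$$
Here $Y$ ranges over the subsets of $V(M)$ that contain $z$ and exactly one end of each edge of $M$, and $\overline Y=V(M)\setminus Y$.

A term of one of these determinants is a bijection from $I\cup Y$ to $I\cup\overline Y$. It consists of disjoint paths from $Y$ to $\overline Y$ and a permutation of the unused part of $I$. Thus the determinant equals $\sum_L x^L\det D[I\setminus V(L)]$. The sum is over the $M$-linkages in which every path has exactly one end in $Y$, and $x^L$ is the product of the variables of $L$.

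If $L\cup M$ has $c$ cycles, then $L$ is counted for exactly $2^{c-1}$ sets $Y$. Therefore
$$P_M=\sum_{L:\ L\cup M\text{ is a single cycle}}x^L\det D[I\setminus V(L)].$$
Every determinant on the right has constant term 1. So if the sum is nonempty, its linkages with the fewest edges give distinct monomials that do not cancel. By (2.1), the pair $(J,U)$ is realizable if and only if $P_M\ne0$.

Multiply $\det D[I]$ and all nonzero polynomials $P_M$. The product is nonzero. It has at most $(2b+2)^b+1$ factors, and each variable has degree at most two in each factor. Fix a field $\mathbb F$ of characteristic two with
$$2\big((2b+2)^b+1\big)<|\mathbb F|\le 2^{O(b\log b)}.$$
A nonzero polynomial whose individual degrees are less than $|\mathbb F|$ is nonzero at some point over $\mathbb F$. Substitute such a point for our product. Now $D[I]$ is invertible, and $P_M$ is nonzero exactly for the realizable pairs.

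Let $R$ be the Schur complement of $D[I]$ in $D$. It is indexed by the ports and satisfies
$$P_M=\det D[I]\cdot\sum_Y\det R[Y,\overline Y].$$
Hence $|S|$, the bits for the degenerate pairs, and $R$ determine the behavior. The matrix $R$ has at most $4(k+b)^2$ entries of $O(b\log b)$ bits each. This proves the first bound.

The second bound is a rank argument in the spirit of [3], for which we return to the variables. If $S\ne\emptyset$, take $z$ to be the same port of $S$ for all $M$. Group the summands of $P_M$ by the sets of boundary ports in $Y$ and in $\overline Y$. Then each $P_M$ is a sum of members of one list of at most $9^b$ polynomials, and the members that occur are determined by $(J,U)$ and $|S|$. The $\mathbb F_2$-linear relations within this list therefore determine which $P_M$ vanish. They form one of the at most $2^{81^b}$ subspaces of $\mathbb F_2^{9^b}$. ∎

In Section 3 we run the natural dynamic program and keep one partial solution per behavior.

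**$2^{\mathrm{poly}(k)}\cdot n^{O(1)}$ Time Algorithm for Minor-Free Graphs.** A cycle may visit its terminals in any order. For this reason a large grid minor is as useful as a large clique: any paths that reach it can be closed into one cycle. We may thus replace the region around a grid by a few *hub* vertices, provided that we keep the part cut off by a minimum separator between the terminals and the grid.

In each bag of an unbreakable tree decomposition, this part has only $\mathrm{poly}(k)$ vertices. In a minor-free graph it lies in one of $\mathrm{poly}(k)$ subgraphs of small treewidth, where dynamic programming finds it.

**Membership in co-W[1].** In a general graph, we guess this part nondeterministically instead. Only $O(k)$ bags need a guess, and everything else can be tabulated in advance.

### 2.2 Lower Bounds

Like Focke et al. [12], we reduce from Smallest Unsatisfiable Subformula. Cycles correspond to assignments, and non-cyclable sets correspond to unsatisfiable sets of clauses. The difficulty is that any vertex may be chosen, including those of the variable gadgets. We therefore make the selection of one clause more expensive than the selection of all variable gadgets together.

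The pathwidth of the construction is linear in the number of variables. As in [12], binary codes allow logarithmic width to address polynomially many constraints.

## 3 Cyclability Parameterized by $k+\mathrm{tw}$: Single-Exponential Algorithm

We first show that pieces with the same behavior are interchangeable. Unions of graphs are taken with disjoint edge sets.

**Lemma 3.1.** *Let $(F,X,S)$ and $(F',X,S')$ have the same behavior. Let $F_0$ be a graph that meets $F$ and $F'$ only in $X$, and let $S_0\subseteq V(F_0)\cup X$. Then $S\cup S_0$ is cyclable in $F\cup F_0$ if and only if $S'\cup S_0$ is cyclable in $F'\cup F_0$.*

*Proof.* Let $C$ be a cycle through $S\cup S_0$ in $F\cup F_0$. If $C$ uses no edge of $F$, then $S=\emptyset$. Hence $S'=\emptyset$, and $C$ itself works.

Otherwise, cut the part of $C$ in $F_0$ at the vertices of $X$. Let $J$ have one edge joining the ends of each resulting subpath. The components of $J$ are paths, and $C$ shows that the first piece passes $(J,S_0\cap X)$. So the second piece passes this test too. In the corresponding cycle of $F'+J$, replace each new vertex and its two edges by the subpath it stands for. This gives a cycle through $S'\cup S_0$. The converse is symmetric. ∎

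We build pieces with two operations.

- *Gluing* takes two pieces whose common vertices lie in both boundaries. It forms the unions of their graphs, boundaries, and terminal sets. Adding a boundary vertex, or an edge between boundary vertices, is a special case.
- *Forgetting* removes a vertex from the boundary and optionally makes it a terminal.

By Lemma 3.1, the behavior of the result depends only on the behaviors of the inputs.

To compute with pieces, we use the usual tables for Hamiltonian Cycle. A *partial cycle* of $(F,X,S)$ is a subgraph containing $S$ that is either a cycle or a possibly empty disjoint union of nontrivial paths with ends in $X$. Its *trace* records the degrees of the vertices of $X$, the pairing of the path ends, and whether it is a cycle. There are $2^{O(b\log b)}$ traces on a boundary of size $b$. We store a piece as its number of terminals and its set of traces.

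To glue, we combine all pairs of traces whose union describes a partial cycle. To forget $v$, we keep the traces in which $v$ has degree two, and also those with degree zero if $v$ does not become a terminal. To evaluate a test $(J,Q)$, we glue the subdivided graph $J$ with its new vertices as terminals, and look for the trace of a cycle through $Q$. Each task takes time $2^{O(b\log b)}$.

A list *represents* a family of pieces with a common boundary if it contains exactly one member of the family for each behavior that occurs. Applying an operation to all list entries, or all pairs of entries, and discarding repeated behaviors gives the following.

**Lemma 3.2.** *Consider families of pieces with at most $b$ boundary vertices and at most $k$ terminals. From lists representing such families, we can compute in time $\beta(b,k)^{O(1)}\cdot2^{O(b\log b)}$ a list representing their union, or the family obtained by gluing or forgetting. Results with more than $k$ terminals are discarded.*

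*Proof of Theorem 1.2.* Compute a tree decomposition of width $O(\mathrm{tw})$ in time $2^{O(\mathrm{tw})}\cdot n$ [18]. Make it nice, with introduce-edge nodes and an empty root bag.

At each node, consider the pieces whose graph is the part introduced so far, whose boundary is the bag, and whose terminals are any set of at most $k$ forgotten vertices. Lemma 3.2 computes representing lists bottom-up. The input is a no-instance exactly when the root list contains a piece with $k$ terminals that fails the empty test. Lemma 2.2 gives both running times. ∎

## 4 Cyclability on Minor-Free Graphs: Single-Exponential Algorithm

The case $k\le2$ is polynomial-time solvable, and for larger $k$ a disconnected graph is a no-instance. We thus assume that $k\ge3$ and that the input is connected. Steps 1–3 do not use the excluded minor.

### Step 1: Closing Paths into a Cycle in a Grid

Walls were used to find cycles through given elements in [17]. The induction in this step follows the rooted-minor arguments of Robertson and Seymour [22] and of Marx, Seymour, and Wollan [20].

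Let $Z\subseteq V(G)$ and $m=|Z|$. Consider disjoint, possibly empty sets $W_p\subseteq V(G)$, indexed by the positions $p$ of the $N\times N$ grid. A position is *free* if $W_p$ is nonempty and avoids $Z$. A row or column is free if all its positions are, and we identify it with the union of its sets. The sets form a *$Z$-model* if the following hold.

1. Each $G[W_p]$ is connected, or each of its components meets $Z$.
2. If $p$ is free and $p'$ is adjacent to $p$, then an edge joins $W_p$ and $W_{p'}$.
3. Some row is free.

A separation $(A,B)$ *cuts off* $Z$ if $Z\subseteq A$ and some free row lies in $B\setminus A$. The model is *linked* if every such separation has order at least $m$.

Suppose that $N\ge2m+2$. By conditions 2 and 3, every column avoiding $Z$ is free, and hence so is every row avoiding $Z$. Thus at most $m$ rows and at most $m$ columns are not free.

Free rows and columns are connected. If $(A,B)$ cuts off $Z$ and has order at most $m$, then some free column avoids $A\cap B$. It meets a row in $B\setminus A$, so it lies in $B\setminus A$, and so does every free row avoiding $A\cap B$. In particular,
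$$\text{at least two free rows lie in }B\setminus A. \tag{4.1}$$

**Observation 4.1.** *Let $(A,B)$ have minimum order among the separations that cut off $Z$. Then the sets $W_p\cap B$ form a linked $(A\cap B)$-model in $G[B]$.*

*Proof.* A component of $G[W_p\cap B]$ that avoids $A\cap B$ is a component of $G[W_p]$ that avoids $Z$. It is therefore all of $W_p$. This proves condition 1. It also shows that the new free positions are exactly the old free positions with $W_p\subseteq B\setminus A$, which gives conditions 2 and 3. Finally, if $(A',B')$ cuts off $A\cap B$ in $G[B]$, then $(A\cup A',B')$ has the same order and cuts off $Z$ in $G$. ∎

**Lemma 4.2.** *Suppose that $G$ has a linked $Z$-model with $N\ge(m+1)(m+2)$. Let $M$ be a nonempty set of disjoint pairs from $Z$, viewed as new edges. Then $G-(Z\setminus V(M))$ contains disjoint paths that form a single cycle with $M$.*

*Proof.* We use induction on $|V(G)|+|E(G)|$ and apply the first case that holds.

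*Case 1: A separation $(A,B)$ of order $m$ with $B\ne V(G)$ cuts off $Z$.* By linkedness and Menger's theorem, $G[A]$ has $m$ disjoint paths from $Z$ to $A\cap B$. Transfer $M$ along them. Apply induction to $G[B]$ using Observation 4.1, and extend the resulting paths back to $V(M)$.

*Case 2: An edge $e$ has both ends in $W_p$ for a free position $p$.* Contract $e$. Suppose that the resulting model is not linked. A violating separation lifts to a separation of $G$ of order exactly $m$ that cuts off $Z$ and has both ends of $e$ in its separator. This separator differs from $Z$, so Case 1 would apply. Thus the model is linked, and we lift the paths given by induction.

From now on each free set is a single vertex. Choose one witnessing edge for each pair of positions in condition 2.

*Case 3: Some other edge $e$ is incident with a free set.* Delete $e$. Suppose that a separation $(A,B)$ of $G-e$ of order less than $m$ cuts off $Z$. By linkedness of the old model, $e=ab$ with $a\in A\setminus B$ and $b\in B\setminus A$. By (4.1), the separation $(A\cup\{b\},B)$ of $G$ still cuts off $Z$. Its order must be $m$, so Case 1 would apply. Thus we can use induction on $G-e$.

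*Case 4: None of the above.* At most $m$ rows are not free, so there are $m+2$ consecutive free rows. They form a grid subgraph, which we call the *band*. Only its first and last rows have neighbors outside it.

Any set of fewer than $m$ vertices misses a row of the band. Hence linkedness and Menger's theorem give $m$ disjoint paths from $Z$ to the band, meeting it only in their ends. Keep those that start in $V(M)$. Together with $M$, they form $|M|$ disjoint paths with ends on the first or last row.

Suppose that two consecutive ends on one of these rows belong to different paths. Join them along the row, extend the other ends on this row one step into the band, and remove the row from the band. Repeat this while possible. Each step reduces the number of paths, so there are fewer than $m/2$ steps and at least three rows remain.

Now each of the two outer rows carries at most one end, or exactly the two ends of one path. If one path remains, close it through the band. Otherwise two paths remain, one ending on each outer row. The band is 2-connected, so it contains two disjoint paths between the two pairs of ends. These complete a single cycle. ∎

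### Step 2: Replacing a Region by Hubs

For $U\subseteq V(G)$, let $G\langle U\rangle$ arise by deleting $U$ and adding $2k+1$ new vertices, called *hubs*. Each hub is adjacent to every vertex outside $U$ that has a neighbor in $U$.

A set $X$ is *$(q,c)$-unbreakable* if every separation $(A,B)$ of order at most $c$ satisfies $|A\cap X|\le q$ or $|B\cap X|\le q$.

**Observation 4.3.** *Let $S$ and $X$ avoid $U$, with $|S|=k$.*

*(a) If $S$ is cyclable in $G$, then it is cyclable in $G\langle U\rangle$.*

*(b) If $X$ is $(q,2k)$-unbreakable in $G$, then it is $(q,2k)$-unbreakable in $G\langle U\rangle$.*

*Proof.* For (a), split the cycle at $S$ into $k$ segments. In each segment that meets $U$, replace the part from its first to its last vertex in $U$ by a hub of its own.

For (b), a separation of $G\langle U\rangle$ of order at most $2k$ has some hub outside its separator. All neighbors of $U$ lie on the side of that hub. Remove the hubs and add $U$ to that side. This gives a separation of $G$ of order at most $2k$ that splits $X$ in the same way. ∎

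**Lemma 4.4.** *Let $S$ be a non-cyclable set of $k$ vertices in $G$. Fix a minor model of the $N\times N$ grid in $G$, where $N\ge(2k+1)(2k+2)$. There is a separation $(A,B)$ of order at most $2k$, with $S\subseteq A$ and a row in $B\setminus A$, such that $S$ is non-cyclable in $G\langle U\rangle$ for every $U\subseteq B\setminus A$.*

*Proof.* Obtain $G'$ by replacing each $s\in S$ with two nonadjacent twins $s',s''$. Let $Z$ be the set of all twins and $M_0=\{s's'':s\in S\}$. Since $k\ge3$, the set $S$ is cyclable in $G$ if and only if $G'\cup M_0$ has a cycle containing $M_0$.

With $s'$ in place of $s$, the grid model is a $Z$-model in $G'$. Take a separation $(A',B')$ of minimum order that cuts off $Z$, and let $Y=A'\cap B'$. Comparison with $(Z,V(G'))$ shows that $|Y|\le2k$. By minimality, each vertex of $Y$ has a neighbor in $B'\setminus A'$. So if one twin lies in $Y$, then both do. Identifying twins therefore yields a separation $(A,B)$ of $G$ of order at most $2k$, with $S\subseteq A$ and a row in $B\setminus A$.

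Suppose that $G\langle U\rangle$ has a cycle through $S$ for some $U\subseteq B\setminus A$. This cycle must leave $A$, as $S$ is non-cyclable in $G$. Expand each $s\in S$ on it to the edge $s's''$, and delete all vertices outside $A'$. Hubs are adjacent only to vertices of $B$, so we obtain disjoint paths in $G'[A']\cup M_0$ with ends in $Y$.

Keep the paths that contain an edge of $M_0$, and let $M$ pair up their ends. By Observation 4.1 and Lemma 4.2, they can be joined into a single cycle by paths in $G'[B']-(Y\setminus V(M))$. This cycle contains $M_0$, a contradiction. ∎

### Step 3: Keeping Few Vertices of Each Bag

In a rooted tree decomposition, let $X_t$ be the bag of a node $t$, and let $V_t$ be the union of the bags in its subtree. The *adhesion* $\sigma_t$ is the intersection of $X_t$ with the parent bag, and is empty at the root. Put $\alpha_t=V_t\setminus\sigma_t$.

**Theorem 4.5 (Cygan et al. [7]).** *Given a connected graph $G$ and an integer $c$, one can compute in time $2^{O(c\log c)}\cdot n^{O(1)}$ a rooted tree decomposition such that, for every node $t$:*

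- *$|\sigma_t|\le c$, and $X_t$ is $((c+1)^5,c)$-unbreakable in $G$;*
- *$G[\alpha_t]$ is nonempty and connected, and its neighborhood is $\sigma_t$.*

We use this decomposition with $c=2k$, and set $q=(2k+1)^5$ and $N=2q+2$.

Let $\Gamma_t$ arise from $G[X_t]$ by adding one *adhesion vertex* for each distinct adhesion $Y$ of a child of $t$, with neighborhood $Y$. Contracting $\alpha_{t'}$ for one child $t'$ with each adhesion shows that $\Gamma_t$ is a minor of $G[V_t]$.

A set $K\subseteq V(\Gamma_t)$ is *closed* if it contains $\sigma_t$ and all neighbors of its adhesion vertices. A child is *kept* if its adhesion vertex lies in $K$. Define
$$U(K)=(X_t\setminus K)\ \cup\bigcup_{\text{children }t'\text{ not kept}}\alpha_{t'}.$$
Then $U(K)\subseteq\alpha_t$. Its neighbors in $G$ are exactly the vertices of $K\cap X_t$ that have a neighbor outside $K$ in $\Gamma_t$.

To *reduce at $t$* means to apply the operation $\langle U(K)\rangle$ for a closed set $K$. We visit the nodes top-down, and may reduce at each node $t$ whose set $\alpha_t$ is still present. At that moment all of $V_t$ is present, and the vertices of $\alpha_t$ have their original neighborhoods. A graph obtained in this way is a *relaxation* of $G$. By Observation 4.3(a), a $k$-set of original vertices that is non-cyclable in a relaxation is non-cyclable in $G$.

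For $\sigma_t\subseteq K_0\subseteq X_t$, let $\widehat K_0$ consist of $K_0$ and all adhesion vertices whose neighborhood lies in $K_0$. This set is closed.

**Lemma 4.6.** *Let $G^*$ be a relaxation that can be reduced next at $t$, and let $S$ be a non-cyclable $k$-set in $G^*$. Suppose that $\Gamma_t$ has an $N\times N$ grid minor. Then there is a set $K_0$ with $\sigma_t\subseteq K_0\subseteq X_t$ and $|K_0|\le q+4k^2+2k$ such that $S$ avoids $U(\widehat K_0)$ and is non-cyclable in $G^*\langle U(\widehat K_0)\rangle$.*

*Proof.* Lift the grid model to $G[V_t]\subseteq G^*$. Adhesion vertices are pairwise nonadjacent, so any two adjacent branch sets together contain a vertex of $X_t$. Hence each row contains at least $q+1$ vertices of $X_t$.

Apply Lemma 4.4 to $G^*$ to obtain $(A,B)$. By Observation 4.3(b), the bag $X_t$ is $(q,2k)$-unbreakable in $G^*$. As $B$ contains a row, we have $|A\cap X_t|\le q$.

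Let $K_0$ consist of $\sigma_t$, the set $A\cap X_t$, and the adhesions of the at most $2k$ children $t'$ for which $\alpha_{t'}$ meets $A\cap B$. The size bound follows. It remains to show that $U(\widehat K_0)\subseteq B\setminus A$.

This is clear for $X_t\setminus K_0$. If a child $t'$ is not kept, then $\alpha_{t'}$ avoids $A\cap B$ and has a neighbor in $X_t\setminus K_0$. Being connected, it lies in $B\setminus A$. ∎

### Step 4: The Dynamic Program

We need three known facts. For every $H$ there is an integer $c_H$ such that every $H$-minor-free graph $\Gamma$ has the following properties.

- If its treewidth exceeds $c_HN$, then it has an $N\times N$ grid minor [9].
- For each $Y\subseteq V(\Gamma)$, the vertices outside $Y$ have at most $c_H(|Y|+1)$ distinct neighborhoods in $Y$ [13].
- For each $p\ge1$, one can partition $V(\Gamma)$ in polynomial time into $p+1$ sets, any $p$ of which induce a graph of treewidth at most $c_Hp$ [10].

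*Proof of Theorem 1.1.* Each $\Gamma_t$ is $H$-minor-free. By the second fact, the sets $\widehat K_0$ in Lemma 4.6 have size at most
$$p=(c_H+1)(q+4k^2+2k+1)=O(k^5).$$

For each node $t$, run the treewidth approximation of [18] on $\Gamma_t$ with threshold $c_HN$. If it returns a decomposition, set $\mathcal D_t=\{V(\Gamma_t)\}$. Otherwise $\Gamma_t$ has an $N\times N$ grid minor, and we let $\mathcal D_t$ consist of the complements of the $p+1$ sets in the third fact. In this case every set of at most $p$ vertices lies in a member of $\mathcal D_t$. In both cases, each member of $\mathcal D_t$ induces a graph of treewidth $O(k^5)$.

Define recursively a family $\mathcal F_t$ of pieces with boundary $\sigma_t$. It contains every piece with at most $k$ terminals that is built as follows.

1. Choose a closed set $K$ contained in a member of $\mathcal D_t$.
2. Take $G[K\cap X_t]$ without the edges inside $\sigma_t$. Add $2k+1$ hubs adjacent to the neighbors of $U(K)$.
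3. For each kept child $t'$, glue a member of $\mathcal F_{t'}$.
4. Choose further terminals from $(K\cap X_t)\setminus\sigma_t$.

We answer No if and only if the family at the root contains a piece with $k$ terminals that fails the empty test.

*Correctness.* The graph of a root piece is a relaxation of $G$, and its terminals are original vertices. Thus an answer of No is correct.

Conversely, let $S$ be a non-cyclable $k$-set, and visit the nodes top-down. If $\mathcal D_t=\{V(\Gamma_t)\}$, choose $K=V(\Gamma_t)$, which only adds isolated hubs. Otherwise choose $K=\widehat K_0$ by Lemma 4.6. This set lies in a member of $\mathcal D_t$. The set $S$ survives every step and stays non-cyclable. The final graph with terminal set $S$ is therefore a root piece that fails the empty test.

*Running time.* We compute a list representing $\mathcal F_t$ from the lists of the children. Fix $D\in\mathcal D_t$ with $\sigma_t\subseteq D$. Remove from $D$ the adhesion vertices with a neighbor outside $D$, as no closed subset of $D$ contains them. Compute a tree decomposition of $\Gamma_t[D]$ of width $O(k^5)$. Add to each bag the set $\sigma_t$ and the neighbors of its adhesion vertices. Make the result nice, with root bag $\sigma_t$. Its width is $O(k^6)$.

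Process this decomposition bottom-up. A state specifies which vertices of the current bag lie in $K$, and marks those already seen to have a neighbor outside $K$. For each state we keep a list representing the partial pieces. Their boundary consists of the hubs and the vertices of $K\cap X_t$ in the bag. The transitions are as follows.

- When a vertex is introduced, decide whether it lies in $K$. The vertices of $\sigma_t$ always do.
- Examine each edge at one bag containing its ends. Enforce closedness and update the marks. Glue the edge if it is required by item 2.
- Examine each adhesion vertex at one bag containing it and its neighbors. If it lies in $K$, glue the lists of the corresponding children one at a time.
- When a vertex of $K\cap X_t$ leaves the bag, join it to the hubs if it is marked or has a neighbor outside $D$. Then forget it, both as a terminal and as a nonterminal.
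- At a join, glue the lists of states that agree on $K$, and unite the marks.

At the root, join the vertices of $\sigma_t$ to the hubs by the same rule, and forget the hubs as nonterminals. Finally, take the union over all states and all choices of $D$.

There are $2^{O(k^6)}$ states per bag, and all boundaries have size $O(k^6)$. By Lemmas 2.2 and 3.2, the total time is $2^{O(k^{18}\log k)}\cdot n^{O(1)}$. ∎

## 5 Completeness Results

### 5.1 $\Pi_2^{\mathsf P}$-Completeness

Let $\varphi$ be a CNF formula whose clauses are labeled *hard* or *soft*, and let $d\ge0$. Call $(\varphi,d)$ *refutable* if the hard clauses together with some set of at most $d$ soft clauses are unsatisfiable. Without hard clauses, this is Smallest Unsatisfiable Subformula. That problem is $\Sigma_2^{\mathsf P}$-complete by a result of Umans; proofs appear in [19, Theorem 2] and [12].

**Lemma 5.1.** *Given $(\varphi,d)$ with $r\ge1$ variables, one can construct in polynomial time an instance $(G,k)$ of Cyclability that is a no-instance if and only if $(\varphi,d)$ is refutable. The graph $G$ has pathwidth $O(r)$.*

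*Proof.* Let $C_1,\dots,C_m$ be the clauses. We may assume that no clause contains a variable twice, and that $d$ is at most the number of soft clauses.

*Construction.* For each variable we use a *ladder*, a variant of the exclusive-or gadget of [14]. It has $\ell=6m+6$ columns. Column $i$ is a path $u_iv_iw_i$, and for $i<\ell$ there are edges $u_iu_{i+1}$ and $w_iw_{i+1}$. Add vertices $z_0,\dots,z_r$. In the ladder of the $h$th variable, join $u_1,w_1$ to $z_{h-1}$, and join $u_\ell,w_\ell$ to $z_h$.

For each clause $C_j$, add a vertex $c_j$. For each literal of $C_j$, join $c_j$ to $u_i$ and $u_{i+1}$ in the ladder of its variable. Here $i=6j$ for a positive literal and $i=6j+1$ for a negative literal.

Let $B_0$ consist of the ladder vertices, the vertices $z_h$, and the vertices $c_j$ of the hard clauses. Set
$$L=|B_0|+1\qquad\text{and}\qquad k=|B_0|+dL.$$

For each soft clause $C_j$, extend $c_j$ by new vertices to a set $T_j=\{c_{j,1},\dots,c_{j,L}\}$ with $c_{j,1}=c_j$. Add a set $A_j=\{a_{j,1},\dots,a_{j,L}\}$, and join $c_{j,i}$ to $a_{j,i'}$ whenever $|i-i'|\le1$. Chain these gadgets in the order of the clauses, by edges leading from $z_r$ to $z_0$ that enter each gadget at $a_{j,1}$ and leave it at $a_{j,L}$. If there are no soft clauses, add the edge $z_rz_0$.

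For each $s\le L$, gadget $j$ has a path from $a_{j,1}$ to $a_{j,L}$ that misses only $c_{j,s}$. Between $a_{j,i}$ and $a_{j,i+1}$, this path uses $c_{j,i}$ if $i<s$, and $c_{j,i+1}$ otherwise.

*Correctness.* Suppose first that $(\varphi,d)$ is not refutable, and let $|S|=k$. Since $k<(d+1)L$, at most $d$ soft clauses satisfy $T_j\subseteq S$. Take an assignment that satisfies these clauses and all hard clauses.

Traverse each ladder column by column. Use the edges $u_iu_{i+1}$ with $i$ even if its variable is true, and those with $i$ odd otherwise. Use $w_iw_{i+1}$ for the other parity. Return to $z_0$ through the soft gadgets. In gadget $j$, miss a vertex of $T_j\setminus S$ if there is one, and miss $c_j$ otherwise.

Every vertex of $S$ not yet visited is the vertex $c_j$ of a satisfied clause. Insert it into the edge $u_iu_{i+1}$ belonging to a true literal of $C_j$. Thus $S$ is cyclable.

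Now suppose that $(\varphi,d)$ is refutable. Let $S$ consist of $B_0$ and the sets $T_j$ of the chosen soft clauses, padded to size $k$. Assume that a cycle $C$ contains $S$.

In each ladder, $C$ uses both edges at every $v_i$. For $1<i<\ell$, it therefore uses exactly one of $w_{i-1}w_i$ and $w_iw_{i+1}$. So the edges $w_iw_{i+1}$ of $C$ are exactly those with $i$ odd, or exactly those with $i$ even. Set the variable to true in the first case and to false in the second.

Consider a false literal of $C_j$, attached at $u_i$ and $u_{i+1}$. Then $C$ contains $w_iw_{i+1}$, and hence $w_{i-2}w_{i-1}$. It cannot contain $u_{i-2}u_{i-1}$, as this would close a cycle of length six. The vertex $u_{i-1}$ has no neighbor outside the ladder, so $C$ contains $u_{i-1}u_i$. Symmetrically, it contains $u_{i+1}u_{i+2}$. Thus $C$ uses neither $c_ju_i$ nor $c_ju_{i+1}$. We conclude that $C_j$ is satisfied whenever $C$ uses an edge from $c_j$ to a ladder.

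For a hard clause, $c_j$ has no other edges. For a chosen soft clause, suppose that $C$ uses no such edge. Then all $2L$ edges of $C$ at $T_j$ lead to the $L$ vertices of $A_j$. So $C$ never leaves $T_j\cup A_j$, contradicting $B_0\subseteq S$. Hence the assignment satisfies all hard and all chosen clauses, a contradiction.

*Pathwidth.* Keep $z_0,\dots,z_r$ in every bag, and sweep all ladders simultaneously with a window of six columns. When the window starts at column $6j$, add $c_j$. If $C_j$ is soft, also sweep its gadget, which has constant pathwidth. Keep $a_{j,L}$ until the next soft gadget has been entered. All bags have size $O(r)$. ∎

*Proof of Theorem 1.3.* The problem has the form "for every set there is a cycle," so it lies in $\Pi_2^{\mathsf P}$. Hardness follows from Lemma 5.1, applied to formulas without hard clauses. ∎

### 5.2 co-W[1]-Completeness

We use the characterization of Chen, Flum, and Grohe [4]. A problem is in W[1] if and only if it is accepted by a nondeterministic random-access machine with the following two properties, for some computable $f$ and $g$. It uses at most $f(k)n^{O(1)}$ steps and registers, holding numbers of at most this value. All its guesses occur in its last $g(k)$ steps. Below, *bounded* means bounded by a computable function of $k$.

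*Proof of Theorem 1.4.* Hardness is proved in [15]. We give a machine that accepts the no-instances. As in Section 4, assume that $G$ is connected and $k\ge3$.

*Preprocessing.* Compute the decomposition from Step 3. Graphs without an $N\times N$ grid minor have bounded treewidth [21]. So for each node $t$, we can either find a decomposition of $\Gamma_t$ of bounded width, or conclude that $\Gamma_t$ has such a grid minor. In the second case, call $t$ *large*.

Refine the tree decomposition as follows. At each node, collect the children with the same adhesion $Y$ below a binary tree of nodes with bag $Y$. Replace each node $t$ that is not large by its decomposition of $\Gamma_t$, substituting neighborhoods for adhesion vertices and adding $\sigma_t$ to all bags. Attach each child at a bag containing its adhesion.

After duplicating bags, every node is either large, or has a bounded bag and at most two children. All adhesions are bounded, and a large node has one child per adhesion vertex. Assign each edge of $G$ to the topmost node containing both its ends.

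For each node $x$, tabulate the trace set of the terminal-free piece given by the subtree of $x$, with boundary $\sigma_x$. For each proper descendant $y$ of $x$, do the same for the subtree of $x$ without the subtree of $y$, with boundary $\sigma_x\cup\sigma_y$. Each entry reduces to a bounded number of Disjoint Paths instances with a bounded number of pairs. These are fixed-parameter tractable [22].

Also tabulate topmost nodes of vertices, lowest common ancestors, and the child of each node that leads to each descendant. For each large node $t$, tabulate membership, adjacency, and degrees in $\Gamma_t$. Store the adhesions of its children in a trie, so that each can be looked up in a bounded number of steps.

*Guessing.* Guess a $k$-set $S$. Mark the root, the topmost node of each vertex of $S$, and all lowest common ancestors of these nodes. There are $O(k)$ marked nodes.

For each marked large node $t$, guess $K_0\subseteq X_t$ with $|K_0|\le q+4k^2+2k$. Check that $K_0$ contains $\sigma_t$, the set $S\cap X_t$, and the adhesion of every child leading to a marked node. Find $\widehat K_0$ by looking up all subsets of $K_0$. A vertex of $K_0$ is adjacent to the hubs exactly when its degree in $\Gamma_t$ exceeds its number of neighbors in $\widehat K_0$.

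Consider the relaxation obtained by reducing at the marked large nodes. It consists of a graph of bounded size at each marked node and a bounded number of tabulated pieces. Indeed, below each kept child of a marked node there is either no marked node or a unique topmost one. Glue the trace sets, keeping $S$ in the boundary, and accept if there is no cycle through $S$. This phase takes a bounded number of steps.

Observation 4.3(a) shows that acceptance is correct. If $S$ is non-cyclable, applying Lemma 4.6 top-down at the marked large nodes supplies accepting guesses. ∎

## 6 Double-Exponential Lower Bound Parameterized by Pathwidth

*Proof of Theorem 1.5.* We reduce from Vertex Cover. Subdividing an edge twice increases the minimum size of a vertex cover by exactly one. We may therefore assume that the input graph $G_0$ comes with a partition into three independent sets. Let $d$ be the budget.

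Give the vertices distinct nonzero codes in $\{0,1\}^b$, where $b=\lceil\log_2(|V(G_0)|+1)\rceil$. Use $3b$ variables, with one block of $b$ variables for each independent set. An edge $uv$ defines the assignment that has the code of $u$ in the block of $u$, the code of $v$ in the block of $v$, and zeros in the third block.

Exclude each assignment that does not come from an edge by one hard clause. There are at most $8^b=O(|V(G_0)|^3)$ such clauses. For each vertex $v$, add a soft clause stating that the block of $v$ differs from the code of $v$.

A set of soft clauses is unsatisfiable together with the hard clauses exactly when the corresponding vertices cover all edges. Lemma 5.1 now gives, in polynomial time, an instance $(G,k)$ that is a no-instance exactly when $G_0$ has a vertex cover of size at most $d$. The pathwidth of $G$ is $O(b)=O(\log|V(G)|)$.

On these instances, a $2^{2^{o(\mathrm{pw})}}\cdot n^{O(1)}$ time algorithm runs in time $2^{n^{o(1)}}$. Since Vertex Cover is NP-complete, the theorem follows. ∎
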